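\documentclass[12pt,a4paper]{article}

\usepackage{amsfonts,amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{Theorem}[equation]{Theorem}
\theoremstyle{definition}
\newtheorem{Remark}{Remark}

\begin{document}

\title{\textbf{A short proof of the width estimate for maps into Euclidean cones}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\footnote{\textbf{Mathematics subject classification}:
53C42, 35B50.\par
\textbf{ \ Keywords}: weak maximum principle, stochastic completeness,
tension field, cone.}
Mari and Rigoli showed that a non-degenerate cone of $\mathbb{R}^n$
containing the image of a map $\varphi:M\to\mathbb{R}^n$ cannot be too
narrow, provided $M$ is stochastically complete in a suitable sense. We
give a short proof of their theorem, with a better constant, by applying
the weak maximum principle once to a cut-off of the squared distance from
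a point of the axis. The same function yields their sectional curvature
estimate, and a more careful choice of the point gives the optimal bound
in both cases.
\end{abstract}

\section{Introduction}

One of the first uses of a maximum principle at infinity was Omori's
theorem, \cite{O}, that a complete minimal submanifold of Euclidean space
with sectional curvature bounded below does not fit into a non-degenerate
cone. The form of the principle needed here is due to Pigola, Rigoli and
Setti. Let $M$ be a connected Riemannian manifold of dimension $m$, not
necessarily complete, and let $L=b^{-1}\Delta$ for a positive function
$b$. One calls $M$ \emph{$L$-stochastically complete} when the diffusion
generated by $L$ almost surely has infinite lifetime. By \cite{PRS2} and
Theorem 3.10 of \cite{PRS1}, this is equivalent to the \emph{weak maximum
principle for $L$}:
\begin{quote}
Each $u\in C^2(M)$ with $u^*=\sup_M u<+\infty$ admits a sequence
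$\{x_k\}\subset M$ along which
\begin{equation}\label{wmp}
u(x_k)>u^*-\frac1k \quad , \quad Lu(x_k)<\frac1k .
\end{equation}
\end{quote}
We use no other result in the proof of the main theorem; the implication
we need is recalled, with its proof, in Section \ref{ending}. The
\emph{weak maximum principle for the Hessian} is the same statement with
the second inequality replaced by $\mathrm{Hess}_{x_k}u(W,W)<1/k$ for all
unit vectors $W\in T_{x_k}M$.

Given $o\in\mathbb{R}^n$, a unit vector $v$ and $\theta\in(0,\pi/2)$, the
non-degenerate cone with vertex $o$, axis $v$ and width $\theta$ is
$$
\mathcal{C}_{o,v,\theta}=\big\{z\in\mathbb{R}^n\backslash\{o\}\ :\
\langle z-o,v\rangle\ge|z-o|\cos\theta\big\}.
$$
For a $C^2$ map $\varphi:M\to\mathcal{C}_{o,v,\theta}$ with $|d\varphi|>0$
we put
$$
h=\inf_M\,\langle\varphi-o,v\rangle \quad , \quad
\Lambda=\sup_M\frac{|\tau(\varphi)|}{|d\varphi|^2},
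$$
where $|d\varphi|$ is the Hilbert-Schmidt norm and
$\tau(\varphi)=\Delta\varphi$ is the tension field. Thus $h$ is the
distance from $\varphi(M)$ to the hyperplane through $o$ orthogonal to
$v$. For an isometric immersion, $\Lambda$ is the supremum of the length
of the mean curvature vector.

After Omori, harmonic maps into cones were investigated in \cite{BK},
\cite{A}, \cite{PRS1} and \cite{RM}; for recent results on cones and
wedges see \cite{ABG}. The quantitative statement for arbitrary maps is
Theorem 1.4 of Mari and Rigoli, \cite{MR}: if $M$ is non-compact and
$L$-stochastically complete for $L=|d\varphi|^{-2}\Delta$, then
\begin{equation}\label{MR}
\cos\theta\le\sqrt{\frac{h\Lambda}{A_\eta}},
\end{equation}
with $\eta=1$ in general and $\eta=m$ for isometric immersions. Here
$A_\eta$ is the supremum of $\xi\alpha^2\sqrt{1-\alpha^2}$ over
$0<\xi<1$ and $0<\alpha<\min\{1,\eta\sqrt{1-\xi}\}$. As in \cite{MR},
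nothing is asserted when $\Lambda=+\infty$. We shall prove \eqref{MR} in
the following stronger form.

\begin{Theorem}\label{main}
Let $\varphi:M\to\mathcal{C}_{o,v,\theta}\subset\mathbb{R}^n$ be a $C^2$
map with $|d\varphi|>0$ and $\Lambda<+\infty$. If $M$ is
$L$-stochastically complete for $L=|d\varphi|^{-2}\Delta$, then
\begin{equation}\label{estimate}
1-\sin\theta\le h\Lambda .
\end{equation}
\end{Theorem}

\begin{Remark}\label{compare}
Inequality \eqref{estimate} gives
$\cos^2\theta\le2(1-\sin\theta)\le2h\Lambda$. Since
$\xi\alpha^2\sqrt{1-\alpha^2}\le\alpha\sqrt{1-\alpha^2}\le1/2$, we have
$2\le1/A_\eta$ for every $\eta$. Hence \eqref{MR} follows, both with
$A_1$ and with $A_m$.
\end{Remark}

The proof in \cite{MR} works, for $o=0$, with the function
$$
\sqrt{T^2+a^2|\varphi|^2}-\langle\varphi,v\rangle,
$$
which goes back to Omori. The same scheme is followed in \cite{AAR} for
higher order mean curvatures, and in the shorter, non-quantitative
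argument sketched in Section 1.1 of \cite{MP}. The square root keeps this
function bounded above on the whole cone, at a price: one has to bound
$|\varphi|$ on its upper level sets, absorb a negative gradient term in
its Laplacian, and tune several parameters.

We use instead the squared distance from the center of a sphere inscribed
in the cone. Such a sphere separates the tip of the cone from its
unbounded part, so we may discard the latter by a cut-off, and the cut-off
is never differentiated. Both tools are old. The distance from the center
of a ball is the test function in the estimates of Jorge-Xavier \cite{JX}
and Jorge-Koutroufiotis \cite{JK} for bounded submanifolds, and the weak
maximum principle is well known to localize to open sets, see \cite{AMR},
\cite{MP} and, for harmonic maps, \cite{ABG}. Our contribution is the
observation that together they suffice for the cone.

The second main result of \cite{MR}, Theorem 1.14, comes from the same
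function.

\begin{Theorem}\label{sectional}
Let $\varphi:M\to\mathcal{C}_{o,v,\theta}\subset\mathbb{R}^n$ be a smooth
isometric immersion with $m<n<2m$. Suppose that $M$ satisfies the weak
maximum principle for the Hessian and that its sectional curvatures are
at most $\chi^2$, where $\chi\ge0$. Then $1-\sin\theta\le h\chi$. In
particular, $\cos\theta\le\sqrt{h\chi/A_1}$.
\end{Theorem}

Finally, a few more lines give the best possible bound. They are not
needed for the two theorems above.

\begin{Theorem}\label{optimal}
In the setting of Theorem \ref{main},
\begin{equation}\label{sharp}
\sin\theta\ge\frac{1}{1+h\Lambda}.
\end{equation}
In the setting of Theorem \ref{sectional}, the same holds with $\chi$ in
place of $\Lambda$.
\end{Theorem}

\begin{Remark}[\textbf{Sharpness of inequality \ref{sharp}}]
The closed unit ball centered at $p=o+v/\sin\theta$ is inscribed in
$\mathcal{C}_{o,v,\theta}$. For a unit vector $e\perp v$, the map
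$\varphi(x)=p+(\cos x_1)v+(\sin x_1)e$ on $M=\mathbb{R}^m$ has
$L=\Delta$, $\Lambda=1$ and $h=1/\sin\theta-1$. So equality occurs in
\eqref{sharp} for every $\theta$. When $n=m+1\ge3$, the boundary of the
ball gives equality among isometric immersions, with $\Lambda=\chi=1$. In
these examples $\cos^2\theta/(h\Lambda)=\sin\theta\,(1+\sin\theta)$, so
the constant $2$ in Remark \ref{compare} cannot be lowered.
\end{Remark}

\section{Proof of the Theorems}

Throughout, $o=0$, $c=\cos\theta$ and $s=\sin\theta$.

\subsection{Proof of Theorem \ref{main}}\label{proofmain}

Since $\langle\varphi,v\rangle\ge c|\varphi|$, for every $R>0$ we have
\begin{equation}\label{cone}
|\varphi-Rv|^2\le|\varphi|^2-2Rc|\varphi|+R^2=(|\varphi|-Rc)^2+R^2s^2 .
\end{equation}
Fix $R>h/(1-s)$ and a point $x_o$ with
$\langle\varphi(x_o),v\rangle<R(1-s)$. Then
$c|\varphi(x_o)|<R(1-s)\le Rc^2$ and
$|\varphi(x_o)-Rv|\ge R-\langle\varphi(x_o),v\rangle$, whence
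\begin{equation}\label{tip}
|\varphi(x_o)|<Rc \quad , \quad |\varphi(x_o)-Rv|>Rs .
\end{equation}
Take $\varepsilon>0$ with $\varepsilon^2+R^2s^2<|\varphi(x_o)-Rv|^2$, and
a smooth $\psi:\mathbb{R}^n\to[0,1]$ with $\psi(z)=1$ for $|z|\le Rc$ and
$\psi(z)=0$ for $|z|\ge Rc+\varepsilon$. Set
$$
u=\psi(\varphi)\,|\varphi-Rv|^2\in C^2(M) \quad , \quad
\Omega=\{x\in M:|\varphi(x)|<Rc\}.
$$
The set $\Omega$ is open and contains $x_o$, and \eqref{cone} shows that
\begin{equation}\label{bounds}
\begin{array}{ll}
u=|\varphi-Rv|^2\le R^2 & \quad\text{on }\Omega,\\[0.15cm]
u\le\varepsilon^2+R^2s^2<u(x_o) & \quad\text{on }M\backslash\Omega.
\end{array}
\end{equation}
Therefore $u^*\le R^2$, and the sequence $\{x_k\}$ in \eqref{wmp} lies in
$\Omega$ for large $k$. On $\Omega$,
$$
Lu=2+2\,\frac{\langle\varphi-Rv,\tau(\varphi)\rangle}{|d\varphi|^2}
\ge2-2\Lambda\sqrt{u^*}.
$$
As $Lu(x_k)<1/k$, we conclude that
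\begin{equation}\label{key}
1\le\Lambda\sqrt{u^*}\le\Lambda R .
\end{equation}
Letting $R\downarrow h/(1-s)$ gives \eqref{estimate}. $\blacktriangle$

\subsection{Proof of Theorem \ref{sectional}}

Each $T_xM$ contains a unit vector $W$ with $|II(W,W)|\le\chi$, where $II$
is the second fundamental form. This is Otsuki's lemma (see \cite{D},
Lemma 3.1), and we recall the usual argument. Extend $II$ complex
bilinearly. The system $II(Z,Z)=0$ consists of $n-m<m$ homogeneous
equations in $m$ complex unknowns, so it has a solution $Z=W+iY\neq0$.
Multiplying by a complex number, we arrange $|Y|\le|W|=1$. Then
$II(W,W)=II(Y,Y)$ and $II(W,Y)=0$, and the Gauss equation yields
$$
|II(W,W)|^2=\langle II(W,W),II(Y,Y)\rangle-|II(W,Y)|^2
\le\chi^2|W|^2|Y|^2\le\chi^2 .
$$
Now take $R$, $u$ and $\Omega$ as in Section \ref{proofmain}, so that
\eqref{bounds} holds. For $x\in\Omega$ and $W$ as above,
$$
\mathrm{Hess}_xu(W,W)=2+2\langle\varphi-Rv,II(W,W)\rangle
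\ge2-2\chi\sqrt{u^*}.
$$
The weak maximum principle for the Hessian gives \eqref{key} with $\chi$
in place of $\Lambda$. We let $R\downarrow h/(1-s)$, and obtain the last
assertion as in Remark \ref{compare}. $\blacktriangle$

\subsection{Proof of Theorem \ref{optimal}}

Call $R>0$ \emph{admissible} if \eqref{tip} holds for some $x_o\in M$.
Nothing else about $R$ was used to derive \eqref{bounds} and \eqref{key},
so
\begin{equation}\label{keybis}
\Lambda\,\sup\big\{|z-Rv|\ :\ z\in\varphi(M),\ |z|<Rc\big\}\ge1
\end{equation}
for every admissible $R$. Let $R_0$ be the infimum of the admissible
numbers; we have seen that $R_0\le h/(1-s)$.

Let $R$ be admissible, let $z\in\varphi(M)$ satisfy $|z|<Rc$, and put
$t=\max\{R_0,|z|/c\}\le R$. We claim that $|z-tv|\le ts$. If $t=|z|/c$,
this is \eqref{cone}. Otherwise $|z|/c<R_0=t$. No $t'\in(|z|/c,R_0)$ is
admissible, so $|z-t'v|\le t's$, and we let $t'\uparrow R_0$. By the
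claim,
$$
|z-Rv|\le ts+(R-t)\le R-(1-s)R_0 .
$$
Inserting this into \eqref{keybis} and letting $R\to R_0$ through
admissible values, we get $1\le\Lambda sR_0\le h\Lambda s/(1-s)$, which
is \eqref{sharp}. The argument for $\chi$ is identical. $\blacktriangle$

\section{Ending remarks}\label{ending}

In Theorem \ref{main} the weight $b=|d\varphi|^2$ is only of class $C^1$.
This is harmless, as the standard derivation of \eqref{wmp} from
$L$-stochastic completeness shows. If \eqref{wmp} fails for $u$, there is
$\delta>0$ such that $Lu\ge\delta$ on $\{u>u^*-\delta\}$. The function
$w=(u-u^*+\delta)_+^3$ is then of class $C^2$, is not identically zero,
and satisfies
$$
0\le w\le\delta^3 \quad , \quad
Lw\ge3\delta\,(u-u^*+\delta)_+^2\ge3w .
$$
Let $X_t$ be the diffusion generated by $L$, a time change of Brownian
motion, started at $x$. If its lifetime is infinite, It\^o's formula shows
that $e^{-3t}w(X_t)$ is a bounded local submartingale, hence a
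submartingale. Thus $w(x)\le e^{-3t}\delta^3$ for all $t>0$ and all $x$,
a contradiction.

We also point out where non-degeneracy enters the proof. The inscribed
sphere centered at $Rv$ touches the boundary of the cone along
$\{|z|=R\cos\theta\}$, and the whole argument takes place at smaller
distance from the vertex. For $\theta=\pi/2$ this region is empty, so the
method says nothing about the half-space problem mentioned in \cite{MR}.

\end{document}
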